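\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\card}{\operatorname{card}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}
    {\par\noindent{\bf Proof:\quad}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Computable Categoricity of Equivalence Structures:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All structures in this paper have universe $\omega$, and a structure used as
an oracle stands for its atomic diagram. A computable structure $\A$ is
\emph{computably categorical} if each of its computable copies is computably
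isomorphic to it. It is \emph{relatively $\Delta^0_n$ categorical} if each
copy $\B$, computable or not, is isomorphic to $\A$ by a map that is
$\Delta^0_n$ in $\B$. For $n=1$ one says \emph{relatively computably
categorical}. Asking for $\Delta^0_n$ isomorphisms with computable copies
only gives \emph{$\Delta^0_n$ categoricity}.

In many familiar classes, computable categoricity has an algebraic
description. For linear orderings it amounts to having finitely many adjacent
pairs, by Goncharov and Dzgoev \cite{GD} and Remmel \cite{R}. In general it is
weaker than its relative version, by Goncharov \cite{G}. Calvert, Cenzer,
Harizanov and Morozov \cite{CCHM} settled the case of equivalence structures.
They proved that computable categoricity and relative computable categoricity
are both equivalent to the following condition, where \emph{almost all} means
all but finitely many:

\smallskip
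$(\ast)$ Almost all equivalence classes have the same size, finite or
infinite.
\smallskip

\noindent They state $(\ast)$ as a list of two cases, which we recall in
Theorem \ref{main}. For the form above, see Adams and Cenzer \cite{AC}.

The difficulty is to produce a bad computable copy when $(\ast)$ fails. The
proof in \cite{CCHM} realizes $\Sigma^0_2$ characters by computable structures,
with the help of Khisamiev's $s_1$-functions \cite{Kh}. When the finite classes
have unbounded size, it then treats three cases by showing that index sets are
complete at the third and fourth levels of the arithmetical hierarchy.

We give a proof with two cases. In each, the sizes of the classes of the bad
copy are given by an explicit formula, and the copy is visibly isomorphic to
the original. There are no priority arguments, $s_1$-functions or index sets.
The only tool is the elementary fact that the settling time of a uniformly
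c.e.\ sequence of sets has a co-c.e.\ graph.

The closest earlier arguments known to us are the following. Bazhenov, Koh and
Ng \cite[Lemmas 2.3 and 2.4]{BKN} code stabilization stages into isomorphisms
of equivalence structures, in order to obtain a stronger conclusion about
primitive recursive degrees. When the finite classes have bounded size, they
make the classes of one size sparse and apply the pigeonhole principle.
Proposition \ref{absorb} rests on the same idea, but it needs no stagewise
matching of classes, and it also covers unbounded sizes in the presence of
infinitely many infinite classes, a case those lemmas do not address. For
unbounded sizes and finitely many infinite classes they use a priority
argument, which for our purposes is replaced by Proposition \ref{relabel}. The
idea there of making a class too large for its computable image appears in
Bazhenov, Fokina, Rossegger and San Mauro \cite{BFRS}, where the new structure
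need only be bi-embeddable with the given one. The additional point here is a
formula that keeps the isomorphism type. Unpublished work of Csima and Ng,
reported in \cite{BFRS}, determines the degrees of categoricity of equivalence
structures. Settling times and their use for domination are classical
(see \cite{Soa}).

In Section 2, we prove the characterization of computable categoricity. In
Section 3, which is not needed for that proof, we use the same formulas to
recover the results of \cite{CCHM} on relative $\Delta^0_2$ and $\Delta^0_3$
categoricity. The index set calculations of \cite{CCHM}, which are of
independent interest, are bypassed and not reproved.

\section{Computable Equivalence Structures}

An \emph{equivalence structure} is a pair $\A=(\omega,E)$, where $E$ is an
equivalence relation. We write $[x]$ for the class of $x$, and $\infty$ for
the size of an infinite class. The union of the finite classes is $Fin^{\A}$.
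The structure has \emph{bounded character} if the sizes of its finite classes
are bounded. We write $\varphi_e$ for the $e$th partial computable function
and $\langle n,s\rangle$ for the Cantor pairing function, so that
$\langle n,s\rangle\geq s$.

\begin{defn}
A \emph{labelling} of a computable equivalence structure is a computable
function $\ell:\omega\to\omega$ such that $xEy\iff\ell(x)=\ell(y)$. Its
\emph{profile} is the function $j\mapsto\card(\ell^{-1}(j))$. A function
$b:\omega\to\omega\cup\{\infty\}$ is \emph{limitwise monotonic} if the relation
$k<b(j)$ is c.e.\ in $(j,k)$.
\end{defn}

The first lemma is standard. It lets us work with profiles in place of
structures.

\begin{lemma}\label{labels}
\begin{enumerate}
\item[(a)] A computable equivalence structure with infinitely many classes has
a labelling that uses every label. Its profile is limitwise monotonic.

\item[(b)] A limitwise monotonic function $b$ with $\sum_j b(j)=\infty$ is the
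profile of a labelled computable equivalence structure.

\item[(c)] If labelled structures with profiles $a$ and $b$ are computably
isomorphic, then there is a partial computable injection $p$ with
$b(p(i))=a(i)$ whenever $a(i)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Number the classes in the order of their least elements. Having more than
$k$ elements with label $j$ is a c.e.\ condition.

(b) Enumerate the pairs $(j,k)$ with $k<b(j)$ without repetition, and let
$\ell(x)$ be the first coordinate of the $x$th pair.

(c) To compute $p(i)$, search for an element with label $i$, apply the
isomorphism, and read the label of the image.
\end{proof}

Let $(V_n)_{n\in\omega}$ be a uniformly c.e.\ sequence of sets. Write $V_{n,s}$
for the set of numbers below $s$ that enter $V_n$ within $s$ steps. The
\emph{settling time} $t(n)$ is the least $s$ with $V_{n,s}=V_n$, or $\infty$ if
$V_n$ is infinite.

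\begin{lemma}\label{settle}
Every element of $V_n$ is less than $t(n)$, and the relation $s\neq t(n)$ is
c.e.\ in $(n,s)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, $s\neq t(n)$ holds if and
only if either $V_{n,u}\neq V_{n,s}$ for some $u>s$, or $s>0$ and
$V_{n,s-1}=V_{n,s}$.
\end{proof}

\subsection{The computably categorical structures}

We begin with the easy direction, which is the usual matching of classes.

\begin{lemma}\label{match}
Let $\A$ and $\B$ be isomorphic equivalence structures. If an oracle $Y$
computes both structures, and the function $x\mapsto\card([x])$ in each, then
$Y$ computes an isomorphism between them.
\end{lemma}

\begin{proof}
Order the classes by their least elements. Give $x$ the address
$(\kappa,n,k)$ if $x$ is the $k$th element of the $n$th class of size $\kappa$.
Addresses are computable from $Y$, and the same addresses occur in both
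structures. Send each element of $\A$ to the element of $\B$ with the same
address.
\end{proof}

\begin{proposition}\label{positive}
A computable equivalence structure satisfying $(\ast)$ is relatively
computably categorical.
\end{proposition}

\begin{proof}
Any copy $\B$ computes its function $x\mapsto\card([x])$ from finitely much
data: the common size, and a representative and the size of each exceptional
class. Apply Lemma \ref{match} with $Y=\B$.
\end{proof}

We turn to the converse. In the next two proofs, $\A$ is labelled as in Lemma
\ref{labels}(a) and $a$ is its profile. In the first case, $\A$ can absorb
extra classes of some size $\lambda$, and we use these to spread out the
smaller classes.

\begin{proposition}\label{absorb}
Let $\A$ be a computable equivalence structure and let $\lambda\leq\infty$.
Suppose that infinitely many classes have size $\lambda$, infinitely many are
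smaller, and only finitely many are larger. Then $\A$ is not computably
categorical.
\end{proposition}

\begin{proof}
Let $t$ be the settling time of the finite sets
\[
V_n=\{\varphi_e(i): e,i\leq n\text{ and }\varphi_e(i)\text{ converges}\},
\]
and put
\[
b(\langle n,s\rangle)=
\begin{cases}
a(n) & \text{if } s=t(n),\\
\lambda & \text{otherwise.}
\end{cases}
\]
Whenever $a(n)\leq\lambda$, we have
\[
k<b(\langle n,s\rangle)\iff k<a(n)\ \vee\ (k<\lambda\ \&\ s\neq t(n)),
\]
which is a c.e.\ condition. For the finitely many other $n$, the values $a(n)$
and $t(n)$ can be stored in a table. So $b$ is the profile of a computable
structure $\B$. This is $\A$ with infinitely many classes of size $\lambda$
added, so $\B\simeq\A$.

Suppose that there is a computable isomorphism from $\A$ to $\B$, and let
$p=\varphi_e$ be given by Lemma \ref{labels}(c). Call $i$ \emph{small} if
$a(i)<\lambda$, and fix a small $n\geq e$. For each small $i\leq n$, we have
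$p(i)=\langle m,t(m)\rangle$ for some small $m$. Here $m<n$, since otherwise
$p(i)\in V_m$, and so $p(i)<t(m)\leq p(i)$. Thus $i\mapsto m$ injects the small
numbers $\leq n$ into the small numbers $<n$. This is impossible, as $n$ is
small.
\end{proof}

In the second case we add no classes. We only move some very large classes to
labels that are known in advance.

\begin{proposition}\label{relabel}
A computable equivalence structure $\A$ with unbounded character and finitely
many infinite classes is not computably categorical.
\end{proposition}

\begin{proof}
The set of $i$ with $a(i)<\infty$ is cofinite, hence computable, and $a$ is
unbounded on it. By searching, we obtain a strictly increasing computable
function $c$ with $m<a(c(m))<\infty$ for all $m$. Its range is computable.
Write $c(e,s)$ for $c(\langle e,s\rangle)$, so that $a(c(e,s))>s$.

Let $V_e=\{k:k<a(i)\}$ if $\varphi_e(2e+1)$ converges to some $i$ with
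$a(i)<\infty$, and let $V_e=\emptyset$ otherwise. These sets are finite and
uniformly c.e. Let $t$ be their settling time. For each $e$, move the class
labelled $c(e,t(e))$ to the label $2e+1$, and double all other labels. That is,
put
\begin{equation}\label{def}
b(2e+1)=a(c(e,t(e))),\qquad
b(2i)=
\begin{cases}
0 & \text{if } i=c(e,t(e))\text{ for some }e,\\
a(i) & \text{otherwise.}
\end{cases}
\end{equation}
Then
\begin{align}
k<b(2i)&\iff k<a(i)\ \&\ \bigl[\,i\notin\operatorname{ran}(c)\ \vee\
(\exists e,s)(i=c(e,s)\ \&\ s\neq t(e))\,\bigr],\label{even}\\
k<b(2e+1)&\iff(\forall s<k)\bigl[\,s\neq t(e)\ \vee\ k<a(c(e,s))\,\bigr].
\label{odd}
\end{align}
Equivalence (\ref{even}) holds because $c$ is injective. Equivalence
(\ref{odd}) is the definition of $b(2e+1)$ if $t(e)<k$. If $t(e)\geq k$, then
both of its sides are true, since $b(2e+1)>t(e)$. The right-hand sides are
c.e.\ conditions, so $b$ is the profile of a computable structure $\B$. We have
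only changed labels, so $\B\simeq\A$.

Suppose that there is a computable isomorphism from $\B$ to $\A$, and let
$p=\varphi_e$ be given by Lemma \ref{labels}(c). For $i=p(2e+1)$ we have
$a(i)=b(2e+1)<\infty$. Hence $V_e=\{k:k<a(i)\}$, and
\[
a(i)\leq t(e)<b(2e+1)=a(i),
\]
a contradiction.
\end{proof}

These two cases are exhaustive, and we obtain the main theorem.

\begin{theorem}[Calvert, Cenzer, Harizanov and Morozov]\label{main}
For a computable equivalence structure $\A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\A$ is computably categorical;

\item[(b)] $\A$ is relatively computably categorical;

\item[(c)] almost all classes of $\A$ have the same size;

\item[(d)] either $\A$ has finitely many finite classes, or else it has bounded
character, finitely many infinite classes, and at most one finite size that
occurs infinitely often.
\end{enumerate}
\end{theorem}

\begin{proof}
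Condition (d) is (c), divided according to whether the common size is infinite
or finite. Proposition \ref{positive} gives (c)$\Rightarrow$(b), and
(b)$\Rightarrow$(a) is trivial.

Suppose that (c) fails, so that $\A$ has infinitely many classes. If infinitely
many of them are infinite, let $\lambda=\infty$. If finitely many are infinite
and the character is bounded, then only finitely many sizes occur, and we let
$\lambda$ be the largest that occurs infinitely often. Either way, finitely many
classes have size greater than $\lambda$. Since (c) fails, infinitely many have
size less than $\lambda$, and Proposition \ref{absorb} applies. In the
remaining case Proposition \ref{relabel} applies. Thus (a) fails.
\end{proof}

Under (c), a c.e.\ Scott family can also be written down directly. Take one
parameter from each exceptional class. If two tuples have the same
quantifier-free type over the parameters, then the map between them preserves
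equality, equivalence and class size, so it extends to an automorphism. The
quantifier-free formulas describing these types therefore form a Scott family.

\section{$\Delta^0_2$ and $\Delta^0_3$ Categoricity}

Lemma \ref{match} and formula (\ref{def}) also settle the higher levels of
relative categoricity. The statements in Theorems \ref{d3} and \ref{d2} and
Corollary \ref{plain} are from \cite{CCHM}.

\begin{theorem}\label{d3}
Every computable equivalence structure $\A$ is relatively $\Delta^0_3$
categorical. If $\A$ has bounded character or finitely many infinite classes,
then it is relatively $\Delta^0_2$ categorical.
\end{theorem}

\begin{proof}
In any copy $\B$, the jump $\B'$ decides whether $\card([x])>k$. So $\B'$ and
$Fin^{\B}$ together compute $x\mapsto\card([x])$. The set $Fin^{\B}$ is always
computable from $\B''$. It is computable from $\B'$ if the character is
bounded, and from $\B$ if there are finitely many infinite classes. Apply Lemma
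\ref{match}.
\end{proof}

For the negative results, we allow the sets $V_e$ to be infinite.

\begin{proposition}\label{jump}
Let $\A$ be a computable equivalence structure with unbounded character and
infinitely many infinite classes, and let $X$ compute $Fin^{\A}$. Then $\A$ has
an $X$-computable copy $\B$ such that no isomorphism from $\B$ to $\A$ is
computable from $X'$.
\end{proposition}

\begin{proof}
Let $a$ be as before. Using $X$, find a strictly increasing $c$ with
$m<a(c(m))<\infty$ for all $m$. Let $t$ be the settling time, relative to $X$,
of the standard list $(W_e^X)_{e\in\omega}$ of the $X$-c.e.\ sets. Define $b$ by
(\ref{def}), except that if $t(e)=\infty$, we move no class for $e$ and put
$b(2e+1)=\infty$. Equivalences (\ref{even}) and (\ref{odd}) remain true, so $b$
is the profile of an $X$-computable structure $\B$, by Lemmas \ref{labels}(b)
and \ref{settle} relativized to $X$. Only infinite classes have been added, so
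$\B\simeq\A$.

The class labelled $2e+1$ is finite exactly when $W_e^X$ is finite. If $X'$
computed an isomorphism, then, since it also computes $Fin^{\A}$, it would
compute $\{e:W_e^X\text{ is finite}\}$. But this set is $\Sigma^0_2$ complete
relative to $X$ (see \cite{Soa}).
\end{proof}

\begin{theorem}\label{d2}
A computable equivalence structure is relatively $\Delta^0_2$ categorical if
and only if it has bounded character or finitely many infinite classes.
\end{theorem}

\begin{proof}
Combine Theorem \ref{d3} with Proposition \ref{jump} for $X=\emptyset''$.
\end{proof}

\begin{corollary}\label{plain}
Let $\A$ be a computable equivalence structure with unbounded character and
infinitely many infinite classes. Suppose that some computable equivalence
structure $\C$ with finitely many infinite classes has the same number of
classes of each finite size as $\A$. Then $\A$ is not $\Delta^0_2$ categorical.
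\end{corollary}

\begin{proof}
Adjoining infinitely many infinite classes to $\C$ gives a computable copy of
$\A$ in which the union of the finite classes is computable. Apply Proposition
\ref{jump} to this copy with $X=\emptyset$.
\end{proof}

\end{document}
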